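\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rLS}{\rho_{\mathrm{LS}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Fast mixing with a negative spectral outlier\\ via the Berry--Esseen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mikulincer and Sohn proved a near-optimal modified logarithmic Sobolev inequality for Ising models whose interaction matrix has one large negative eigenvalue. Their proof rests on an entrywise approximation of the covariance matrix, obtained by iterating Stein's method to high order.

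We give a short proof of their theorem in which the only normal approximation is one application of the classical Berry--Esseen theorem. It shows that the rank-one model is sub-Gaussian up to a factor $1+o(1)$. Comparing two independent samples turns this into a correlation bound under all external fields, and standard entropy arguments finish the proof. The error term is explicit and does not depend on the positive part of the interaction, even at the edge of the admissible range.
\end{abstract}

\section{Introduction}

In this note we give a short proof of the main theorem of Mikulincer and Sohn~\cite{MS25} on Glauber dynamics for Ising models with a negative spectral outlier.

Let $\mu$ be a fully supported probability measure on $\{-1,1\}^n$ and let $X\sim\mu$. A step of Glauber dynamics redraws a uniformly chosen spin given the others, so its transition operator is $Pf=\frac1n\sum_{j}\E[f\mid X_{-j}]$. As in~\cite{MS25}, the modified log-Sobolev constant $\rLS(\mu)$ is the largest $\rho$ such that
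\[
\Ent_\mu(Pf)\le(1-\rho)\Ent_\mu(f)\qquad\text{for all }f\ge0,
\]
where $\Ent_\mu(f)=\E_\mu[f\log f]-\E_\mu[f]\log\E_\mu[f]$. We write $t_{\mathrm{mix}}(\gamma)$ for the number of steps needed to come within total variation distance $\gamma$ of $\mu$ from the worst starting point.

If $\mu(x)\propto\exp(\langle x,Jx\rangle+\langle h,x\rangle)$ with $0\preceq J\prec\frac12I_n$, then $\rLS(\mu)\ge(1-2\|J\|_{\op})/n$ by a line of work including~\cite{BB19,EKZ22,AJKPV22,CE25}. The theorem of Mikulincer and Sohn says that this bound survives the subtraction of a large rank-one matrix with small entries. We prove it with an explicit error term.

\begin{theorem}[{cf.\ \cite[Theorem 1]{MS25}}]\label{thm:main}
Let $J\in\R^{n\times n}$ be positive semi-definite with $\|J\|_{\op}<\frac12$, let $u,h\in\R^n$ with $\|u\|_\infty\le1$, and let
\begin{equation}\label{eq:mu}
\mu(x)\propto\exp\Big(-\frac\beta n\langle u,x\rangle^2+\langle x,Jx\rangle+\langle h,x\rangle\Big),\qquad x\in\{-1,1\}^n.
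\end{equation}
If $0\le\beta\le n^{1-\eps}$ with $0<\eps<1$, then
\[
\rLS(\mu)\ge\big(1-100\,n^{-\eps/4}\log(en)\big)\,\frac{1-2\|J\|_{\op}}{n}.
\]
Consequently, for $n\ge n_0(\eps)$ and $0<\gamma\le\frac12$, we have $t_{\mathrm{mix}}(\gamma)\le Cn\log(n/\gamma)/(1-2\|J\|_{\op})$, where $C$ is a universal constant.
\end{theorem}

The proof gives slightly more. For all $0\le\beta\le10^{-7}n$ it establishes the approximate tensorization of entropy
\begin{equation}\label{eq:AT}
\Ent_\mu(f)\le\frac{(en)^{100(\beta/n)^{1/4}}}{1-2\|J\|_{\op}}\,\cD_\mu(f),\qquad\text{where}\quad\cD_\mu(f):=\sum_{j=1}^n\E_\mu\Ent(f\mid X_{-j}).
\end{equation}
Hence the bound $\rLS(\mu)\ge(1-o(1))(1-2\|J\|_{\op})/n$ holds whenever $\beta=o(n/\log^4n)$.

The error in Theorem~\ref{thm:main} depends only on $n$ and $\eps$, as in the statement in~\cite{MS25}. This needs some care when $\|J\|_{\op}$ tends to $\frac12$. The reduction in~\cite[Section 2.1]{MS25} starts from a covariance bound $1+\alpha$, with $\alpha=o(1)$, and produces the factor $1-2(1+\alpha)\|J\|_{\op}$. That factor is $(1-o(1))(1-2\|J\|_{\op})$ only when $\alpha\ll1-2\|J\|_{\op}$. Our argument has no such restriction.

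\subsection{Ingredients of the proof}\label{sec:ingredients}

As in~\cite{MS25}, we reduce to the anti-ferromagnetic rank-one model
\[
\nu_{a,h}(x):=\frac1{Z_a(h)}\exp\Big(-\frac12\langle a,x\rangle^2+\langle h,x\rangle\Big),\qquad x\in\{-1,1\}^n.
\]
For the measure~\eqref{eq:mu} we will take $a=\sqrt{2\beta/n}\,u$. The two estimates below require only that $\|a\|_\infty$ is small, and they hold in every dimension.

\subsubsection{An almost sub-Gaussian bound}

Our main estimate concerns the values of the partition function, and none of its derivatives.

\begin{theorem}\label{thm:laplace}
Let $\|a\|_\infty\le\delta\le\frac1{16}$. For every $h\in\R^n$ there is $b\in\R^n$ such that, for all $\theta\in\R^n$,
\[
\log Z_a(h+\theta)\le\log Z_a(h)+\langle b,\theta\rangle+\tfrac12\|\theta\|_2^2+25\delta.
\]
Equivalently, $\E e^{\langle\theta,X-b\rangle}\le e^{25\delta}e^{\|\theta\|_2^2/2}$ for $X\sim\nu_{a,h}$.
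\end{theorem}

Berry--Esseen accuracy is enough for this. Up to an explicit factor, $Z_a(h)$ equals $\E e^{-S^2/2}$, where $S$ is a centered sum of independent terms of size $O(\delta)$. If $S$ has a large variance $\sigma^2$, this expectation is of order $1/\sigma$ and the Berry--Esseen error is of order $\delta/\sigma$. The relative error is therefore $O(\delta)$, however large $\sigma$ is.

\subsubsection{From covariance to correlation}

Applying Theorem~\ref{thm:laplace} to short vectors $\theta$ gives $\Cov(\nu_{a,h})\preceq(1+O(\sqrt\delta))I_n$. The entropy argument needs a bound on the correlation matrix, which is a stronger statement when some spins are nearly frozen. We obtain it by taking two independent samples. On the set where they disagree the external field cancels, and we are left with a rank-one model in which every spin has variance one.

\begin{theorem}\label{thm:corr}
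Let $0<\delta\le\frac1{1600}$ and $\|a\|_\infty\le\delta$, and put $\eta:=18\sqrt\delta$. For every $h\in\R^n$ and $X\sim\nu_{a,h}$,
\[
\Cov(X)\preceq(1+\eta)\diag\big(\Var(X_1),\dots,\Var(X_n)\big).
\]
\end{theorem}

Theorem~\ref{thm:corr} gives approximate tensorization for $\nu_{a,h}$, by revealing one spin at a time. To restore $J$ we use the Hubbard--Stratonovich transform. By Theorem~\ref{thm:laplace}, the potential of the auxiliary field is within $25\delta$ of a strongly convex function. This perturbation costs only a factor $e^{25\delta}$, which is why our error does not depend on $J$.

\subsection{Related literature and discussion}

The closest work is~\cite{MS25}, and we know of no other proof of Theorem~\ref{thm:main} in its full range. From that paper we keep the two-step plan, the idea of using normal approximation, and the centering of $\langle a,x\rangle$ by a single linear tilt. Theorems~\ref{thm:laplace} and~\ref{thm:corr} replace its Sections~3 and~4, that is, the cavity formulas and the inductive Stein argument. Those sections prove more than the mixing result needs, namely a two-sided description of the correlation matrix with error $\widetilde O(\beta/n)$. We do not recover that description. We prove only an upper bound, with error $O((\beta/n)^{1/4})$.

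Duplicate variables go back to Lebowitz~\cite{Leb74} and Percus~\cite{Per75}. Paliy and Sohn~\cite{PS26} recently used them, through the disagreement set of two samples, to bound covariances of Ising measures conditioned on a large magnetization. The passage from correlation bounds to entropy (Lemma~\ref{lem:EI} and Proposition~\ref{prop:rankone}) is due to Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV22} and to Chen and Eldan~\cite{CE25}. Proposition~\ref{prop:reduction} follows the method of Bauerschmidt and Bodineau~\cite{BB19}, see also~\cite{BBD24}, with an added perturbation step. We include the short proofs of all three, and we do not need stochastic localization. The new points are Theorem~\ref{thm:laplace} and the way it is used.

Earlier results on negative outliers~\cite{KLR22,AKV24,CCCYZ25} either concern other samplers or lose a factor at least exponential in the size of the outlier. More recently, Guo, Spielman and Zhang~\cite{GSZ26} bounded the spectral gap of an Ising model through the top eigenvalue of the entrywise hyperbolic tangent of its couplings; see also Wang~\cite{Wan26}. For the rank-one model, linearizing the hyperbolic tangent gives an error of order $\beta^3/n^2$ in operator norm, so a direct use of their criterion yields a spectral gap for $\beta\ll n^{2/3}$. They also prove that $\sum_ix_iv_i$ is sub-Gaussian under the related weights $\prod_{i<j}(1-x_ix_j\langle v_i,v_j\rangle)$. We do not use these results.

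\paragraph{Organization.} Section~\ref{sec:main} derives the bound on $\rLS$ from Theorems~\ref{thm:laplace} and~\ref{thm:corr}. Section~\ref{sec:corr} derives Theorem~\ref{thm:corr} from Theorem~\ref{thm:laplace}, which is proved in Section~\ref{sec:normal}. Section~\ref{sec:mixing} deduces the mixing time. Apart from textbook facts, we quote only Lemma~\ref{lem:LSI} and the Berry--Esseen inequality~\eqref{eq:BE}.

\paragraph{Notation.} We write $\pi_h:=\nu_{0,h}$ for the product measure whose spins have means $\tanh h_i$. We abbreviate $f(X)$ to $f$, and $\Ent(f\mid W)$ is the entropy of $f$ under the conditional law given $W$. The chain rule reads
\begin{equation}\label{eq:chain}
\Ent(f)=\Ent\big(\E[f\mid W]\big)+\E\Ent(f\mid W).
\end{equation}
By continuity, it suffices to prove entropy inequalities for $f>0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section $0<\delta\le\frac1{1600}$, $\|a\|_\infty\le\delta$ and $\eta=18\sqrt\delta$. In particular $25\delta\le\eta\le\frac12$. Both steps of the proof use the following consequence of Theorem~\ref{thm:corr}.

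\begin{lemma}\label{lem:EI}
Let $X\sim\nu_{a,h}$ and $f>0$. Then
\[
\frac{\|\Cov(f,X)\|_2^2}{2\,\E f}\le\sum_{i=1}^n\Ent\big(\E[f\mid X_i]\big)\le(1+\eta)\Ent(f).
\]
\end{lemma}

\begin{proof}
Normalize $\E f=1$, and let $m^0:=\E X$ and $m^1:=\E[fX]$. For $m\in(-1,1)^n$ define
\[
\Phi(m):=\sum_{i=1}^n\sum_{\pm}\frac{1\pm m_i}2\log\frac{1\pm m_i}{1\pm m_i^0},\qquad
\Psi(m):=\sup_{\theta\in\R^n}\big\{\langle\theta,m\rangle-\log\E e^{\langle\theta,X\rangle}\big\}.
\]
The middle term of the lemma is $\Phi(m^1)$, and $\Psi(m^1)\le\Ent(f)$ by the variational formula for entropy. Since $\nu_{a,h}$ has full support, each $m\in(-1,1)^n$ is the mean of exactly one tilt $\nu_{a,h+\theta}$, and Legendre duality gives $\nabla^2\Psi(m)=\Cov(\nu_{a,h+\theta})^{-1}$. The spins of this tilt have variances $1-m_i^2$, so by Theorem~\ref{thm:corr},
\[
I_n\preceq\diag\Big(\frac1{1-m_i^2}\Big)=\nabla^2\Phi(m)\preceq(1+\eta)\nabla^2\Psi(m).
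\]
Both $\Phi$ and $\Psi$ vanish at $m^0$ together with their gradients. Integrating along the segment to $m^1$ gives $\frac12\|m^1-m^0\|_2^2\le\Phi(m^1)\le(1+\eta)\Psi(m^1)$. Finally, $m^1-m^0=\Cov(f,X)$.
\end{proof}

\subsection{Reduction to the rank-one model}

We use the Bakry--\'Emery criterion combined with the Holley--Stroock perturbation principle; see~\cite[Corollary 5.7.2 and Proposition 5.1.6]{BGL14}. The version with a non-smooth $U_*$ follows by mollifying $U_*$.

\begin{lemma}\label{lem:LSI}
Let $Y$ have density proportional to $e^{-U}$ on $\R^n$. Suppose that $0\le U-U_*\le\omega$, where $U_*(y)-\frac\alpha2\|y\|_2^2$ is convex and $\alpha>0$. Then every smooth $g$ with bounded gradient, and bounded away from $0$ and $\infty$, satisfies
\[
\Ent\big(g(Y)\big)\le\frac{e^\omega}{2\alpha}\,\E\frac{\|\nabla g(Y)\|_2^2}{g(Y)}.
\]
\end{lemma}

\begin{proposition}\label{prop:reduction}
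Suppose that $\Ent_\nu(f)\le A\,\cD_\nu(f)$ for all $f>0$ and all $\nu=\nu_{a,h'}$, $h'\in\R^n$. Let $J\succeq0$ with $\kappa:=2\|J\|_{\op}<1$, and let $\mu(x)\propto e^{\langle x,Jx\rangle}\nu_{a,h}(x)$. Then
\[
\Ent_\mu(f)\le\frac{e^{2\eta}A}{1-\kappa}\,\cD_\mu(f)\qquad\text{for all }f>0.
\]
\end{proposition}

\begin{proof}
Let $R:=(2J)^{1/2}$ and $X\sim\mu$, and let $Y:=RX+G$ with $G$ an independent standard Gaussian vector. The joint density of $(X,Y)$ is proportional to
\[
\exp\Big(-\tfrac12\langle a,x\rangle^2+\langle h+Ry,x\rangle-\tfrac12\|y\|_2^2\Big).
\]
Thus $X$ has law $\nu_{a,h+Ry}$ given $Y=y$, and $Y$ has density proportional to $e^{-U}$, where $U(y):=\frac12\|y\|_2^2-\log Z_a(h+Ry)$.

For $z\in\R^n$, let $b_z$ be the vector given by Theorem~\ref{thm:laplace} at the field $h+Rz$. Taking $\theta=R(y-z)$ there shows that, for all $y$,
\[
U(y)\ge U_z(y):=\tfrac12\|y\|_2^2-\log Z_a(h+Rz)-\langle b_z,R(y-z)\rangle-\tfrac\kappa2\|y-z\|_2^2-25\delta.
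\]
Each $U_z$ is a quadratic with Hessian $(1-\kappa)I_n$, and $U_z(z)=U(z)-25\delta$. Hence $U_*:=\sup_zU_z$ satisfies the hypotheses of Lemma~\ref{lem:LSI} with $\alpha=1-\kappa$ and $\omega=25\delta\le\eta$.

We apply that lemma to $g(y):=\E[f\mid Y=y]$. Its gradient is $R\Cov(f,X\mid Y=y)$, so Lemma~\ref{lem:EI} gives $\|\nabla g(y)\|_2^2/g(y)\le2\kappa(1+\eta)\Ent(f\mid Y=y)$. By~\eqref{eq:chain},
\[
\Ent_\mu(f)=\E\Ent(f\mid Y)+\Ent\big(g(Y)\big)\le\Big(1+\frac{e^{\eta}(1+\eta)\kappa}{1-\kappa}\Big)\E\Ent(f\mid Y)\le\frac{e^{2\eta}}{1-\kappa}\,\E\Ent(f\mid Y).
\]
Finally, we use the hypothesis given $Y$, and then~\eqref{eq:chain} given $X_{-j}$, to get
\[
\E\Ent(f\mid Y)\le A\sum_{j=1}^n\E\Ent(f\mid X_{-j},Y)\le A\,\cD_\mu(f).\qedhere
\]
\end{proof}

\subsection{Tensorization for the rank-one model}

\begin{proposition}\label{prop:rankone}
For every $h\in\R^n$ and $f>0$, the measure $\nu=\nu_{a,h}$ satisfies $\Ent_\nu(f)\le(en)^{2\eta}\,\cD_\nu(f)$.
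\end{proposition}

\begin{proof}
We show by induction on $n$, for all $h$ and all $\|a\|_\infty\le\delta$, that the inequality holds with constant $A_n:=\prod_{k=1}^{n-1}(1-\eta/k)^{-1}$. For $n=1$ it is an equality. For $n\ge2$, conditioning $\nu$ on $X_i$ gives a measure of the same form on $n-1$ spins, with the vector $a_{-i}$ and a shifted field. By~\eqref{eq:chain} and the induction hypothesis,
\[
\Ent_\nu(f)\le\Ent\big(\E[f\mid X_i]\big)+A_{n-1}\sum_{j\ne i}\E\Ent(f\mid X_{-j}).
\]
Summing over $i$ and using Lemma~\ref{lem:EI} gives $(n-1-\eta)\Ent_\nu(f)\le(n-1)A_{n-1}\cD_\nu(f)$, which completes the induction. Since $(1-t)^{-1}\le e^{2t}$ on $[0,\frac12]$, we have $A_n\le\exp(2\eta\sum_{k<n}1/k)\le(en)^{2\eta}$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of~\eqref{eq:AT} and of the bound on $\rLS$]
Let $0<\beta\le10^{-7}n$, and take $\delta:=\sqrt{2\beta/n}\le\frac1{1600}$ and $a:=\delta u$. Propositions~\ref{prop:reduction} and~\ref{prop:rankone} give~\eqref{eq:AT}, because
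\[
e^{2\eta}(en)^{2\eta}\le(en)^{4\eta}\qquad\text{and}\qquad4\eta=72(2\beta/n)^{1/4}\le100(\beta/n)^{1/4}.
\]
The case $\beta=0$ follows by continuity. By convexity of entropy and~\eqref{eq:chain},
\[
\Ent_\mu(Pf)\le\frac1n\sum_{j=1}^n\Ent\big(\E[f\mid X_{-j}]\big)=\Ent_\mu(f)-\frac1n\cD_\mu(f).
\]
Combining this with~\eqref{eq:AT} and $e^{-t}\ge1-t$, we obtain
\[
\rLS(\mu)\ge\big(1-100(\beta/n)^{1/4}\log(en)\big)\frac{1-2\|J\|_{\op}}n.
\]
This bound also holds for $\beta>10^{-7}n$, since its right-hand side is then negative. It remains to insert $\beta/n\le n^{-\eps}$.
\end{proof}

\section{Correlations in the rank-one model}\label{sec:corr}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
We first bound the covariance at zero field, and then pass to arbitrary fields.

\medskip\noindent\textbf{Step 1: zero field.} Let $Q\sim\nu_{a',0}$, in any dimension, with $\|a'\|_\infty\le\sqrt2\,\delta$. Let $v$ be a unit vector and $t>0$. Averaging the bounds of Theorem~\ref{thm:laplace} for $\theta=tv$ and $\theta=-tv$ gives
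\[
1+\frac{t^2}2\Var\langle v,Q\rangle\le\E\cosh\big(t\langle v,Q-b\rangle\big)\le e^{t^2/2+36\delta}.
\]
Put $r:=6\sqrt\delta\le0.15$ and choose $t^2=2r$. Since $e^s-1\le s(1+s)$ on $[0,1]$, and $Q$ is centered by symmetry,
\begin{equation}\label{eq:zerofield}
\E\langle v,Q\rangle^2\le\frac{e^{r+r^2}-1}r\le(1+r)(1+r+r^2)\le1+3r=1+\eta.
\end{equation}

\medskip\noindent\textbf{Step 2: duplication.} Let $X,X'$ be independent samples from $\nu_{a,h}$, and put $p:=(X+X')/2$ and $q:=(X-X')/2$. The probability of the pair is proportional to
\[
\exp\big(-\langle a,p\rangle^2+2\langle h,p\rangle\big)\cdot\exp\big(-\langle a,q\rangle^2\big).
\]
Condition on $p$ and let $D:=\{i:p_i=0\}$. Then $q$ vanishes off $D$, and its restriction to $D$ ranges over $\{-1,1\}^D$ with law $\nu_{\sqrt2a_D,0}$. By~\eqref{eq:zerofield}, every $v\in\R^n$ satisfies
\[
\E\big[\langle v,q\rangle^2\mid p\big]\le(1+\eta)\sum_{i\in D}v_i^2=(1+\eta)\sum_{i=1}^nv_i^2q_i^2.
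\]
Now take expectations, and use $\Var\langle v,X\rangle=2\,\E\langle v,q\rangle^2$ and $\Var(X_i)=2\,\E q_i^2$.
\end{proof}

\section{Normal approximation of the partition function}\label{sec:normal}

In this section we prove Theorem~\ref{thm:laplace}. Write $S:=\langle a,X\rangle$. Under the product measure $\pi_z$, its mean and variance are
\[
m(z):=\sum_{i=1}^na_i\tanh z_i,\qquad\sigma(z)^2:=\sum_{i=1}^na_i^2\sech^2z_i.
\]
The Berry--Esseen theorem states that if $\xi_1,\xi_2,\dots$ are finitely many independent centered variables with total variance $s^2>0$, and $G\sim\mathcal N(0,1)$, then
\begin{equation}\label{eq:BE}
\sup_{t\in\R}\Big|\P\Big(\sum_i\xi_i\le t\Big)-\P(sG\le t)\Big|\le\frac1{s^3}\sum_i\E|\xi_i|^3.
\end{equation}
The constant $1$ on the right is admissible by~\cite{She10}, where it is improved to $0.56$.

\begin{lemma}\label{lem:BE}
Let $\|a\|_\infty\le\delta$, $z\in\R^n$ and $\lambda\in\R$, and write $m=m(z)$ and $\sigma=\sigma(z)$. Then
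\[
\bigg|\sqrt{1+\sigma^2}\;\E_{\pi_z}e^{-(S-\lambda)^2/2}-\exp\Big(-\frac{(m-\lambda)^2}{2(1+\sigma^2)}\Big)\bigg|\le8\delta.
\]
\end{lemma}

\begin{proof}
To treat small and large $\sigma$ together, we add an independent Gaussian. Let $T:=S+G/\sqrt2$, which has variance $s^2:=\sigma^2+\frac12$. The centered summands of $S$ are bounded by $2\delta$, so their third absolute moments add up to at most $2\delta s^2$. Split $G$ into $N$ independent, identically distributed Gaussians, whose third absolute moments add up to $O(N^{-1/2})$, and let $N\to\infty$ in~\eqref{eq:BE}. It follows that $T$ and $m+sG$ give every interval the same probability, up to an error $4\delta/s$. The function $t\mapsto e^{-(t-\lambda)^2}$ is an average of indicators of intervals, so
\[
\big|\E e^{-(T-\lambda)^2}-\E e^{-(m+sG-\lambda)^2}\big|\le4\delta/s.
\]
We integrate out $G$ in both terms, using $\E e^{-(t+\tau G)^2}=(1+2\tau^2)^{-1/2}e^{-t^2/(1+2\tau^2)}$ with $\tau^2=\frac12$ and $\tau^2=s^2$ respectively. Multiplying by $\sqrt{2(1+\sigma^2)}\le2s$ gives the claim.
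\end{proof}

We also need to control how $\sigma(z)$ changes with $z$. The next lemma bounds this change by the slack in the sub-Gaussian inequality for a single spin.

\begin{lemma}\label{lem:slack}
For $s,t\in\R$, let $\Delta(s,t):=\frac{t^2}2+t\tanh s-\log\frac{\cosh(s+t)}{\cosh s}$. Then
\[
\big(\sech(s+t)-\sech s\big)^2\le128\,\Delta(s,t).
\]
\end{lemma}

\begin{proof}
Let $M:=\max(|s|,|s+t|)$, so that $M\ge|t|/2$. Since $|\sech'|\le|\tanh|$, the left-hand side is at most $t^2\tanh^2M$. By Taylor's formula,
\[
\Delta(s,t)=t^2\int_0^1(1-r)\tanh^2(s+rt)\,dr.
\]
On the quarter of $[0,1]$ next to the endpoint where $|s+rt|=M$, we have $|s+rt|\ge M-|t|/4\ge M/2$, and hence $|\tanh(s+rt)|\ge\frac12\tanh M$ by concavity. The integral of $1-r$ over that quarter is at least $\frac1{32}$. Therefore $\Delta(s,t)\ge t^2\tanh^2M/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
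Since $m(\cdot)$ is bounded and continuous, there is $\lambda\in\R$ with $\lambda=m(h-\lambda a)$. Put $y:=h-\lambda a$ and $b_i:=\tanh y_i$. Completing the square gives, for every $\theta$,
\[
Z_a(h+\theta)=e^{\lambda^2/2}\,W(y+\theta)\prod_{i=1}^n2\cosh(y_i+\theta_i),\qquad\text{where}\quad W(z):=\E_{\pi_z}e^{-(S-\lambda)^2/2}.
\]
With $\Delta:=\sum_i\Delta(y_i,\theta_i)$, it follows that
\begin{equation}\label{eq:identity}
\log\frac{Z_a(h+\theta)}{Z_a(h)}=\langle b,\theta\rangle+\tfrac12\|\theta\|_2^2-\Delta+\log\frac{W(y+\theta)}{W(y)}.
\end{equation}
By Lemma~\ref{lem:BE}, and because $m(y)=\lambda$,
\[
W(y+\theta)\le\frac{1+8\delta}{\sqrt{1+\sigma(y+\theta)^2}},\qquad W(y)\ge\frac{1-8\delta}{\sqrt{1+\sigma(y)^2}}.
\]
Now $\sigma(z)$ is the Euclidean norm of the vector $(a_i\sech z_i)_{i\le n}$. The triangle inequality and Lemma~\ref{lem:slack} therefore give $|\sigma(y+\theta)-\sigma(y)|\le\delta\sqrt{128\Delta}$. The function $\sigma\mapsto\log\sqrt{1+\sigma^2}$ is $\frac12$-Lipschitz, and $\log\frac{1+8\delta}{1-8\delta}\le24\delta$ for $\delta\le\frac1{16}$. Hence
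\[
\log\frac{W(y+\theta)}{W(y)}\le24\delta+\delta\sqrt{32\Delta}\le24\delta+8\delta^2+\Delta\le25\delta+\Delta.
\]
Substituting this into~\eqref{eq:identity} proves the theorem.
\end{proof}

\section{The mixing time}\label{sec:mixing}

The usual mixing bound in terms of $\rLS$ involves $\min_x\mu(x)$, and thus depends on $h$. A standard burn-in argument, used for example in~\cite{Wan26}, removes this dependence.

\begin{proof}[Proof of the mixing time bound in Theorem~\ref{thm:main}]
Since $\beta\le n$, the quadratic part of the exponent in~\eqref{eq:mu} has oscillation at most $B:=2n^2$. Hence $\pi_h\le e^B\mu$, and each single-site conditional probability of $\mu$ is at most $e^B$ times the corresponding one for $\pi_h$.

Let $T:=\lceil n\log(2n/\gamma)\rceil$. With probability at least $1-\gamma/2$, the first $T$ steps select every coordinate. Condition on such a sequence of coordinates. The dynamics for $\pi_h$ would have law exactly $\pi_h$ after these updates, so the dynamics for $\mu$ has law at most $e^{BT}\pi_h\le e^{B(T+1)}\mu$ pointwise. Its relative entropy with respect to $\mu$ is thus at most $B(T+1)$.

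By reversibility, densities with respect to $\mu$ evolve under $P$. After $\lceil\rLS(\mu)^{-1}\log(2B(T+1)/\gamma^2)\rceil$ further steps the relative entropy is at most $\gamma^2/2$, and Pinsker's inequality bounds the total variation distance by $\gamma/2$. Removing the conditioning adds at most $\gamma/2$. For $n\ge n_0(\eps)$ we have $\rLS(\mu)\ge(1-2\|J\|_{\op})/(2n)$, and the claim follows.
\end{proof}

\end{document}
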